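\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\un}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{On stacked pipe flows and the sharp Shnirelman inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu\geq3$. Schiffer and Zizza proved that every permutation $\psi$ of a
cubic tiling of $[0,1]^\nu$ is the time-$1$ map of a divergence-free $\BV$
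vector field $u$ with $\|u\|_{L^q_tL^p_x}\leq C\|\psi-\Id\|_{L^p}$, and deduced
Shnirelman's inequality with exponent $1$. We give a short proof that treats all
$\nu\geq 3$ and all $p,q\in[1,\infty]$ at once, with $C$ depending only on $\nu$.
Each cube is assigned a single path by a greedy rule. The paths are thickened to
flat pipes, which are kept apart by stacking them in a fixed order. Two
half-turns and one shift inside the pipes then carry out the transport.
\end{abstract}
\maketitle

\section{Introduction}

Consider an ideal incompressible fluid that fills the cube $M=[0,1]^\nu$,
$\nu\geq3$. Its configurations form the group $\Dcal(M)$ of smooth
volume-preserving diffeomorphisms of $M$ (as usual, those isotopic to the
identity). The distance between two configurations is
\[
 \dist_{\Dcal(M)}(f,g)=\inf\int_0^1\|\dot\varphi_t\|_{L^2(M)}\,dt,
\]
where $\varphi_t$ runs over the paths from $f$ to $g$ in $\Dcal(M)$; see
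\cite[Chapter IV]{AK} for background. Minkowski's inequality gives
$\|f-g\|_{L^2}\leq\dist_{\Dcal(M)}(f,g)$. In the opposite direction there is the
following classical estimate.

\begin{thm}[Shnirelman \cite{Shn85,Shn94}]\label{thm:shn}
For $\nu\geq3$ there are $C,\alpha>0$ such that
$\dist_{\Dcal(M)}(f,g)\leq C\|f-g\|_{L^2(M)}^{\alpha}$ for all $f,g\in\Dcal(M)$.
\end{thm}

The exponent in \cite{Shn94} is $2/(\nu+4)$. Schiffer and Zizza \cite{SZ} raised
it to $1$ by means of a theorem on permutations of small cubes. The purpose of
this paper is to give a short proof of that theorem.

For $N\in\N$ let $V=\{0,\dots,N-1\}^\nu$, and tile $M$ by the cubes
$Q_v=N^{-1}(v+[0,1)^\nu)$, $v\in V$. A bijection $\sigma\colon V\to V$ defines
the map
\[
 \psi_\sigma(x)=x+N^{-1}(\sigma(v)-v),\qquad x\in Q_v,
\]
and $\Dcal_N$ is the set of these maps. They are discontinuous, so flows are
understood in the sense of Ambrosio \cite[Section 6]{Amb}: for a bounded
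divergence-free field $u\in L^1([0,1];\BV(\R^\nu))$ there is, up to null sets,
exactly one family of measure-preserving maps $\psi_t$ such that
$t\mapsto\psi_t(x)$ is an integral solution of $\dot\psi_t=u(t,\psi_t)$,
$\psi_0(x)=x$, for almost every $x$. We call $\psi_1$ the \emph{time-$1$ map} of
$u$. Fields on $M$ are extended by zero, and `divergence-free' always refers to
the extension.

\begin{thm}\label{thm:main}
Let $\nu\geq3$. There is a constant $C=C(\nu)$ with the following property. Every
$\psi_\sigma\in\Dcal_N$, $N\in\N$, is the time-$1$ map of a bounded
divergence-free field $u\in L^\infty([0,1];\BV(M))$, piecewise constant in time,
such that
\begin{equation}\label{eq:main}
 \|u\|_{L^q_tL^p_x}\leq C\,\|\psi_\sigma-\Id_M\|_{L^p_x}
 \qquad\text{for all }p,q\in[1,\infty].
\end{equation}
\end{thm}

This contains \cite[Theorem 1.2]{SZ}, where the constant may also depend on $p$
and $q$. As in that paper, the smooth statement follows by approximation.

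\begin{coro}[Sharp Shnirelman inequality]\label{coro:main}
For $\nu\geq3$ there is $C=C(\nu)$ such that
$\dist_{\Dcal(M)}(f,g)\leq C\|f-g\|_{L^2(M)}$ for all $f,g\in\Dcal(M)$.
\end{coro}

No result of \cite{SZ} is used below. Theorem \ref{thm:shn} is needed only for
the corollary.

\subsection*{Outline}
Section \ref{sec:ideas} describes the argument and its sources. Section
\ref{sec:discrete} chooses the paths. Section \ref{sec:setup} reduces Theorem
\ref{thm:main} to the transport of one subcube of each cube, and Section
\ref{sec:construction} carries out this transport. Corollary \ref{coro:main} is
proved in Section \ref{sec:smooth}.

\section{Key ideas \& comparison with earlier work}\label{sec:ideas}

\subsection{Transport through pipes}
The overall plan is due to Schiffer and Zizza \cite{SZ}. A small subcube of $Q_v$
is sent to $Q_{\sigma(v)}$ through a pipe that follows a lattice path. A pipe has
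to be thin if its path is long or if it shares a cell with many other pipes, and
the fluid is fast where the pipe is thin. From \cite{SZ} we take this plan, the
choice of thickness \eqref{eq:rho} with its capacity, time and cost conditions,
and the idea of ordering the pipes lexicographically.

\subsection{Differences from the original proof}
We carry out each of the three parts of the plan in a different way.

\subsubsection*{One path for each cube}
In \cite{SZ} a cube is divided among a weighted family of shortest paths, and the
congestion is bounded by interpolation. We use one path, which makes a detour
through an intermediate point as in the routing scheme of Valiant and Brebner
\cite{VB}. The point is chosen greedily, in the spirit of Kolmogorov and Barzdin
\cite{KB}. Because short paths choose first, one counting argument gives the
bound for every $p$.

\subsubsection*{No interchanges}
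In \cite{SZ} the pipes at a vertex are sorted onto several levels ($42$ when
$\nu=3$), and the different kinds of turn need their own flows. Our pipes are flat
ribbons, stacked in one global order inside a fixed periodic network of ducts.
The ducts branch only in directions parallel to the ribbons. Each ribbon can
therefore take any branch without meeting the others, and the single formula
\eqref{eq:piece} describes all pipes.

\subsubsection*{No synchronisation}
In \cite{SZ} snake, gate and reservoir flows make all transit times equal, and a
reversed flow restores the fluid in the pipes. Our pipes are volume-preserving
images of boxes, so the motion can be designed in a straight box of any length.
There we use the folklore exchange of two blocks by three reversals (see
\cite[Column 2]{Ben}). A reversal is produced by the square rotation field
familiar from \cite{Dep} and \cite{Ziz}.

\subsection{Other approaches and dimension two}
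The arguments of \cite{Shn85,Ziz} swap cubes, and that of \cite{Shn94} uses
generalised flows. They give exponents smaller than $1$. A local inequality with
exponent $1$, near the identity of the torus in the $H^s$ topology, is proved in
\cite{DHM}. For $\nu=2$ pipes must cross, and \cite{SZ2} adapts the construction
of \cite{SZ} to obtain a relaxed form of the inequality. We do not treat that
case: Lemmas \ref{lem:ducts} and \ref{lem:pipes} both use $\nu\geq3$.

\subsection*{General notation}
In Sections \ref{sec:discrete}--\ref{sec:construction} we dilate space by the
factor $N$, which multiplies both sides of \eqref{eq:main} by $N^{1+\nu/p}$. The
domain becomes $\Omega=[0,N]^\nu$, with unit \emph{cells} $Q_v=v+[0,1)^\nu$.
\begin{itemize}
\item $W=\{v\in V:\sigma(v)\neq v\}$, and $d_v=|\sigma(v)-v|_\infty\geq1$ for
$v\in W$.
\item $1\leq p<\infty$ and $\|d\|_p=(\sum_{v\in W}d_v^p)^{1/p}$, so that
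$|W|^{1/p}\leq\|d\|_p\leq\|\psi_\sigma-\Id\|_{L^p(\Omega)}$.
\item $C$ denotes constants that depend only on $\nu$. Nothing that we construct
depends on $p$.
\item Identities between flow maps hold up to null sets.
\end{itemize}

\section{The discrete problem}\label{sec:discrete}

A \emph{path} of length $n$ is a sequence $\gamma(0),\dots,\gamma(n)$ in $V$ whose
consecutive points are lattice neighbours. Points may repeat. Given paths
$\gamma_v$ of lengths $n_v$, $v\in W$, we call a pair $(v,k)$ with
$0\leq k\leq n_v$ a \emph{visit} to the point $\gamma_v(k)$.

\begin{lemma}[Choice of paths]\label{lem:paths}
Let $\kappa=2\nu\,3^{\nu+2}$. There are paths $\gamma_v$ from $v$ to $\sigma(v)$,
$v\in W$, with $n_v\leq2\nu d_v$, such that for all $x\in V$ and $r\geq1$ at most
$\kappa r$ visits $(v,k)$ to $x$ have $d_v\leq r$.
\end{lemma}

\begin{proof}
Fix a lattice cube $B_v\subset V$ of $(d_v+1)^\nu$ points that contains $v$ and
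$\sigma(v)$. A point $z\in B_v$ determines \emph{corners}
$x^0=v,\dots,x^\nu=z,\dots,x^{2\nu}=\sigma(v)$ in $B_v$ by
\[
 x^i=(z_1,\dots,z_i,v_{i+1},\dots,v_\nu),\qquad
 x^{2\nu-i}=(z_1,\dots,z_i,\sigma(v)_{i+1},\dots,\sigma(v)_\nu),
\]
for $0\leq i\leq\nu$. Let $\gamma_v$ run straight from each corner to the next. It
has $2\nu$ legs, each of length at most $d_v$, and the $j$-th leg is parallel to
an axis that depends only on $j$.

Put $K=3^{\nu+1}$. We choose the points $z$ one at a time, in order of
non-decreasing $d_v$, so that for each $j$ no point is the $j$-th corner of more
than $K$ paths. When it is the turn of $v$, call $z\in B_v$ \emph{$j$-bad} if the
resulting $x^j$ is already the $j$-th corner of $K$ earlier paths.

Let $0\leq i\leq\nu$. As $z$ runs through $B_v$, the corner $x^i$ runs through a
slice $S$ of $B_v$, and takes each of its $(d_v+1)^i$ values equally often. If an
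earlier path $\gamma_w$ has its $i$-th corner in $S$, then $w$ agrees with $v$ in
the last $\nu-i$ coordinates and is within $\ell^\infty$-distance $d_w\leq d_v$ of
$S$. There are at most $(3d_v+1)^i\leq3^i|S|$ such $w$. Hence the proportion of
$i$-bad points is at most $3^i/K$. Counting the distinct points $\sigma(w)$
instead of $w$ gives the same bound for $(2\nu-i)$-bad points. Since
$2\sum_{i=0}^\nu3^i<K$, some $z$ is not bad for any $j$, and we choose it.

Now suppose that $d_v\leq r$ and that the $j$-th leg of $\gamma_v$ contains $x$.
The leg starts within distance $r$ of $x$, on a line determined by $x$ and $j$.
This leaves at most $2r+1$ starting points, hence at most $K(2r+1)$ paths. A leg
visits $x$ at most once, so there are at most $2\nu K(2r+1)\leq\kappa r$ visits in
all.
\end{proof}

Fix these paths and let $F(x)$ be the number of visits to $x$. The
\emph{thickness} of a visit is
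\begin{equation}\label{eq:rho}
 \rho(v,k)=\frac1{\max\{F(\gamma_v(k)),\,d_v\}}.
\end{equation}

\begin{lemma}[Capacity, time and cost]\label{lem:rho}
For all $x\in V$ and $w\in W$,
\[
 \sum_{(v,k)\text{ visit to }x}\rho(v,k)\leq1,\qquad
 \sum_{k=0}^{n_w}\rho(w,k)\leq2\nu+1,\qquad
 \sum_{(v,k)}\rho(v,k)^{1-p}\leq C^p\|d\|_p^p.
\]
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:rho} and $n_w+1\leq(2\nu+1)d_w$. For
the third, list the visits to $x$ by non-decreasing $d_v$. By Lemma
\ref{lem:paths} the $j$-th of them has $d_v\geq j/\kappa$, so
\[
 F(x)^p\leq p\sum_{j=1}^{F(x)}j^{p-1}
 \leq p\kappa^{p-1}\sum_{(v,k)\text{ visit to }x}d_v^{p-1}.
\]
Therefore
\[
 \sum_{(v,k)}\rho(v,k)^{1-p}\leq\sum_{x\in V}F(x)^p+\sum_{(v,k)}d_v^{p-1}
 \leq(p\kappa^{p-1}+1)(2\nu+1)\|d\|_p^p,
\]
and it remains to note that $p\leq2^p$.
\end{proof}

\section{Moves \& reduction to one subcube}\label{sec:setup}

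\begin{definition}
A \emph{move} is the time-$1$ map of a time-independent, bounded, divergence-free
field $u\in\BV(\R^\nu)$ that vanishes outside $\Omega$ and satisfies
$\|u\|_{L^p}\leq C\|d\|_p$ for all $1\leq p<\infty$.
\end{definition}

The bound extends to $p=\infty$ by passing to the limit. The inverse of a move is
a move, with field $-u$. A composition of $n$ moves with fields $u_1,\dots,u_n$ is
the time-$1$ map of the field that equals $nu_j$ for
$t\in(\frac{j-1}n,\frac jn)$. So Theorem \ref{thm:main} follows once $\psi_\sigma$
is written as a composition of at most $C$ moves.

\begin{lemma}[Half-turn]\label{lem:turn}
Let $R\subset\R^\nu$ be an axis-parallel box with sides at most $L$, and let
$i\neq j$. The map that reflects the coordinates $x_i,x_j$ about the centre of
$R$, and is the identity outside $R$, is the time-$1$ map of a piecewise affine
divergence-free field $w$ that vanishes outside $R$ and satisfies $|w|\leq2L$.
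\end{lemma}

\begin{proof}
On $\R^2$ take $w=\nabla^\perp H$ with $H=2\min\{1,\max(x_1^2,x_2^2)\}$. This
field vanishes outside $[-1,1]^2$. For $r<1$ it moves points along the boundary of
$[-r,r]^2$ with speed $4r$. The perimeter is $8r$, so the time-$1$ map on the
square is $-\Id$. Now rescale the two axes and treat the other coordinates as
parameters.
\end{proof}

For $\Qcal\subset Q_0$, let $\psi^\Qcal$ be the map that equals $\psi_\sigma$ on
$\bigcup_{v\in W}(v+\Qcal)$ and is the identity elsewhere.

\begin{lemma}[Transport of one subcube]\label{lem:key}
There are $m\in\N$ and a cube $\Qcal$ of the subdivision of $Q_0$ into $m^\nu$
equal cubes, both depending only on $\nu$, such that $\psi^\Qcal$ is a composition
of three moves.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Lemma \ref{lem:key}]
Let $\Qcal'$ be any cube of the subdivision. Two adjacent subcubes are exchanged,
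as sets, by a half-turn of their union. Hence at most $\nu m$ half-turns inside
$Q_0$ take $\Qcal'$ onto $\Qcal$. Perform the same half-turns simultaneously in
all cells $Q_v$, $v\in W$. Each step is a move, because its field is bounded by
$4$ and is supported in a set of volume at most $|W|$. The resulting map $G$ acts
in the same way in all these cells, and $\sigma(W)=W$. Thus
\[
 \psi^{\Qcal'}=G^{-1}\circ\psi^\Qcal\circ G .
\]
Finally, $\psi_\sigma$ is the composition of the $m^\nu$ maps $\psi^{\Qcal'}$, and
so of at most $m^\nu(2\nu m+3)$ moves.
\end{proof}

\section{Construction of the flow}\label{sec:construction}

This section proves Lemma \ref{lem:key}.

\subsection{A fixed network of ducts}
For each $x\in\Z^\nu$ place a \emph{hub} at $x+(\frac12,\dots,\frac12)$ and a
\emph{depot} at $x^*=x+(\frac14,\dots,\frac14)$. Draw a directed edge from each
hub to each of the $2\nu$ neighbouring hubs, and one edge in each direction
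between the hub and the depot of the same cell. Up to integer translations there
are $2\nu+2$ types of edge. To an edge $e$ assign a vector
$a_e=\un_1+\lambda_e\un_2$, where $\lambda_e$ depends only on the type of $e$, is
different for different types, and is $0$ if $e$ leaves a depot.

\begin{lemma}[Ducts]\label{lem:ducts}
There are $0<\eps\leq\delta<\frac12$ with $1/\eps\in4\N$ and, for each edge $e$
from $P$ to $P'$, a smooth embedding
\[
 \Psi_e\colon[0,1]\times Y\to\R^\nu,\qquad Y=[0,\eps]^{\nu-1},\qquad
 \det\nabla\Psi_e=1,
\]
whose image we call a \emph{duct}, with the following properties.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} $\Psi_e(s,y)=P+sa_e+(0,y)$ for $s\leq\delta$, and
$\Psi_e(s,y)=P'+(s-1)a_e+(0,y)$ for $s\geq1-\delta$. These two parts of the duct
are its \emph{mouths} at $P$ and $P'$.
\item\label{D2} Two different ducts meet only within their mouths at a common
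vertex.
\item\label{D3} The duct of $e$ lies in the union of the cells containing $P$ and
$P'$. The maps $\Psi_e$ of edges of the same type are translates of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
For one edge of each type choose a smooth curve $c\colon[0,1]\to\R^\nu$ in the
interior of the union of the two cells, equal to $P+sa_e$ near $s=0$ and to
$P'+(s-1)a_e$ near $s=1$. In the torus $\R^\nu/\Z^\nu$ these short end segments
meet only at the vertices. Curves in general position in dimension $\nu\geq3$ are
embedded and disjoint. So, after a small perturbation away from the ends, the
curves and all their integer translates are embedded arcs that meet only at common
endpoints.

Next we thicken such an arc $c$. Choose smooth $\nu\times(\nu-1)$ matrices $E(s)$
with $\det(c'(s),E(s))=1$ and with $E=(\un_2,\dots,\un_\nu)$ near $s=0$ and $s=1$.
This is possible because the first column defines a fibre bundle
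$SL_\nu(\R)\to\R^\nu\setminus\{0\}$ with connected fibres. Let
$\Theta(s,y)=c(s)+E(s)y$ and $J=\det\nabla\Theta$. Then $J=1$ if $y=0$, and also
if $s$ is near $0$ or $1$. We correct the Jacobian by the classical triangular
change of variables (cf.\ \cite{Kno})
\[
 \Lambda(s,y)=\Bigl(s,\ \int_0^{y_1}J(s,t,y_2,\dots,y_{\nu-1})\,dt,\
 y_2,\dots,y_{\nu-1}\Bigr).
\]
This map has Jacobian $J$, and it fixes $(s,y)$ if $y=0$ or if $s$ is near $0$ or
$1$. Both $\Theta$ and $\Lambda$ are injective on $[0,1]\times\{0\}$ with
invertible derivative there, so they are diffeomorphisms near this segment. Hence,
for small $\eps$, the map $\Psi_e=\Theta\circ\Lambda^{-1}$ is an embedding of
$[0,1]\times Y$ with Jacobian $1$ and $\Psi_e(s,0)=c(s)$. It satisfies \ref{D1}
for some $\delta$ that does not depend on $\eps$. Define the other $\Psi_e$ by
translation.

Cut every arc at $s=\delta$ and $s=1-\delta$. Parts of different arcs are disjoint
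compact sets, unless they are end parts at a common vertex. By periodicity the
distances between the disjoint ones have a positive lower bound. Thus \ref{D2},
and likewise \ref{D3}, holds once $\eps$ is small enough.
\end{proof}

The network depends only on $\nu$. We set $m=1/\eps$ and $\Qcal=0^*+[0,\eps)^\nu$.
As $4$ divides $m$, this is a cube of the subdivision of $Q_0$.

\subsection{Stacking the pipes}

\begin{lemma}[Pipes]\label{lem:pipes}
For $v\in W$ there are boxes $R_v=[0,L_v]\times Y$ with $\eps<L_v\leq C$, and
continuous maps $\Phi_v\colon R_v\to\Omega$, with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Each $\Phi_v$ consists of finitely many \emph{pieces}, which are
smooth embeddings of boxes $[\tau_0,\tau_1]\times Y$ with Jacobian $1$. The images
of all pieces, for all $v$, have pairwise disjoint interiors.
\item\label{P2} $\Phi_v(\tau,y)=v^*+(\tau,y)$ for $\tau\leq\eps$, and
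$\Phi_v(L_v,y)=\Phi_{\sigma(v)}(0,y)$.
\item\label{P3} $\sum_{v\in W}\int_{R_v}|\nabla\Phi_v|^p\leq C^p\|d\|_p^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Slots.} Fix any order on $W$, and order the visits $(v,k)$
lexicographically. For each $x\in V$, give the visits to $x$ consecutive intervals
$I(v,k)\subset[0,1]$ of lengths $\rho(v,k)$, from bottom to top in this order.
They fit by the first bound of Lemma \ref{lem:rho}. The pipe of $v$ will pass
through the vertices
\[
 \text{depot }v^*,\quad\text{hubs of }\gamma_v(0),\dots,\gamma_v(n_v),\quad
 \text{depot }\sigma(v)^*,
\]
at which it has the \emph{slots} $[0,1]$, $I(v,0),\dots,I(v,n_v)$, $[0,1]$.

\emph{Definition of the pieces.} Fix a smooth $\chi\colon[0,1]\to[0,1]$ that is
$0$ on $[0,\delta]$ and $1$ on $[1-\delta,1]$. Let $e$ be an edge on the way of
$v$, with slots $I^-$ at its start and $I^+$ at its end. Put
\[
 [b(s),\,b(s)+h(s)]=(1-\chi(s))I^-+\chi(s)I^+,\qquad \tau(s)=\int_0^sh(t)\,dt,
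\]
and define a piece on $[0,\tau(1)]\times Y$ by
\begin{equation}\label{eq:piece}
 (\tau(s),y)\longmapsto
 \Psi_e\bigl(s,\ y_1,\dots,y_{\nu-2},\ \eps b(s)+h(s)y_{\nu-1}\bigr).
\end{equation}
The derivative of the argument of $\Psi_e$ with respect to $(\tau,y)$ is
triangular, with diagonal $(1/h,1,\dots,1,h)$. So the piece is an embedding with
Jacobian $1$. Since $h\leq1$ and $|b'|,|h'|\leq C$, its derivative is bounded by
$C/h(s)$.

By \ref{D1}, consecutive pieces have the same values on their common end face.
Laid end to end they form a continuous map $\Phi_v$, with values in $\Omega$ by
\ref{D3}. Property \ref{P2} and the bound $L_v>\eps$ follow from \ref{D1}, because
the slots at the depots are $[0,1]$, and $a_e=\un_1$ on the first edge.

\emph{Estimates.} A piece has length $\tau(1)\leq\max\{|I^-|,|I^+|\}$. Hence
$L_v\leq2+2\sum_k\rho(v,k)\leq C$ by the second bound of Lemma \ref{lem:rho}. As
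$d\tau=h\,ds$, the integral of $|\nabla\Phi_v|^p$ over a piece is at most
\[
 C^p\int_0^1h(s)^{1-p}\,ds\leq C^p\bigl(|I^-|^{1-p}+|I^+|^{1-p}\bigr).
\]
Each visit occurs in two pieces, and the depot slots contribute $2|W|$ terms equal
to $1$. So \ref{P3} follows from the third bound of Lemma \ref{lem:rho}.

\emph{Disjointness.} Consider two pieces in the same duct. An edge to or from a
depot is used at most once, so the pieces come from steps $(v,k)\to(v,k+1)$ and
$(w,l)\to(w,l+1)$ between the same two hubs. If $(v,k)$ precedes $(w,l)$, then
$(v,k+1)$ precedes $(w,l+1)$. Thus one slot lies below the other at both ends of
the duct. The same then holds for the interpolated intervals at every $s$.

Two pieces in different ducts can meet only in mouths at a common vertex $P$, by
\ref{D2}. In a mouth $\chi$ is constant, and $a_e$ has no $\nu$-th component
because $\nu\geq3$. So there a piece with slot $I$ lies in the layer
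$\{x_\nu\in P_\nu+\eps I\}$. If the two pieces belong to different visits to a
hub, their layers have disjoint interiors. Otherwise one piece arrives at $P$ and
the other leaves $P$, and their mouths lie on opposite sides of the hyperplane
$\{x_1=P_1\}$. This proves \ref{P1}.
\end{proof}

\subsection{Two half-turns and a shift}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We define three measure-preserving flows on the disjoint union of the boxes $R_v$.
All half-turns are those of Lemma \ref{lem:turn} in the coordinates $(\tau,y_1)$.
\begin{enumerate}
\item The field $w_1$ performs the half-turn of each $R_v$.
\item The field $w_2$ performs the half-turns of $[0,L_v-\eps]\times Y$ and of
$[L_v-\eps,L_v]\times Y$ in each $R_v$.
\item The field $w_3$ equals $\eps\un_1$. A particle that reaches $(L_v,y)$ in
$R_v$ continues from $(0,y)$ in $R_{\sigma(v)}$.
\end{enumerate}
Run them in this order, each for unit time. The coordinate $y_1$ is reflected
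twice, so $y$ returns to its initial value. The coordinate $\tau$ of a point of
$R_v$ changes as follows:
\[
\begin{array}{llllllll}
 \tau>\eps\colon&\tau&\mapsto&L_v-\tau&\mapsto&\tau-\eps&\mapsto&
   \tau\ \text{ in }R_v,\\[2pt]
 \tau<\eps\colon&\tau&\mapsto&L_v-\tau&\mapsto&L_v-\eps+\tau&\mapsto&
   \tau\ \text{ in }R_{\sigma(v)}.
\end{array}
\]
Now transfer the three flows to $\Omega$ by the maps $\Phi_v$, and leave the fluid
outside the pipes at rest. By \ref{P1} the transferred flows are well defined and
preserve measure. By \ref{P2} the composition of their time-$1$ maps translates
$v+\Qcal$ onto $\sigma(v)+\Qcal$ for each $v\in W$ and fixes everything else. So
it equals $\psi^\Qcal$.

It remains to check that the three maps are moves. For $j=1,2,3$ let
\[
 u_j=(\nabla\Phi_v\,w_j)\circ\Phi_v^{-1}\ \text{ on }\Phi_v(R_v),\qquad
 u_j=0\ \text{ outside the pipes}.
\]
The transferred trajectories are Lipschitz; for $j=3$ this uses \ref{P2}. By
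Fubini's theorem almost all of them spend zero time on the faces between pieces,
so by the chain rule they are integral curves of $u_j$. The field $u_j$ is a finite
sum of smooth fields restricted to diffeomorphic images of compact polyhedra. It is
therefore bounded and in $\BV$. For $\varphi\in C^\infty_c(\R^\nu)$ we have
\[
 \int_{\R^\nu}u_j\cdot\nabla\varphi
 =\sum_{v\in W}\int_{R_v}w_j\cdot\nabla(\varphi\circ\Phi_v).
\]
For $j=1,2$ each term vanishes, because $w_j$, extended by zero outside $R_v$, is
divergence-free and $\varphi\circ\Phi_v$ is Lipschitz. For $j=3$ the sum equals
\[
 \eps\sum_{v\in W}\int_Y\bigl(\varphi(\Phi_{\sigma(v)}(0,y))
 -\varphi(\Phi_v(0,y))\bigr)\,dy=0.
\]
Hence $u_j$ is divergence-free. Finally, $|w_j|\leq2L_v\leq C$ on $R_v$, so
$\|u_j\|_{L^p}\leq C\|d\|_p$ by \ref{P3}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{From permutations to smooth configurations}\label{sec:smooth}

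We return to $M=[0,1]^\nu$ and follow the approximation argument of \cite{SZ}.
Besides Theorem \ref{thm:shn}, it uses two standard results.
\begin{itemize}
\item \emph{Approximation} \cite{Lax}. For $f\in\Dcal(M)$ and $\eta>0$ there are
$N\in\N$ and $\psi_\sigma\in\Dcal_N$ with $\|f-\psi_\sigma\|_{L^2(M)}\leq\eta$.
\item \emph{Stability} \cite[Section 6]{Amb}. Let $u_n$ be uniformly bounded
divergence-free fields, smooth in space, that converge in $L^1([0,1]\times\R^\nu)$
to a field $u\in L^1([0,1];\BV(\R^\nu))$. Then the time-$1$ maps of $u_n$ converge
locally in measure to that of $u$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{coro:main}]
Both distances are right-invariant, so we may take $g=\Id_M$. Given $\eta>0$,
choose $\psi_\sigma$ as above, and let $u$ be the field of Theorem \ref{thm:main}.
Contract $u$ towards the centre of $M$ by the factor $1-1/n$, and mollify it in
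space at scale $1/(4n)$. The resulting fields $u_n$ are divergence-free, smooth in
space and supported in the interior of $M$. They are uniformly bounded, converge to
$u$ in $L^1$, and satisfy $\|u_n(t)\|_{L^2}\leq\|u(t)\|_{L^2}$. Their time-$1$ maps
$f_n$ therefore lie in $\Dcal(M)$ and converge to $\psi_\sigma$ in $L^2(M)$. By
Theorems \ref{thm:shn} and \ref{thm:main},
\[
 \dist_{\Dcal(M)}(f,\Id_M)\leq\dist_{\Dcal(M)}(f,f_n)+\|u_n\|_{L^1_tL^2_x}
 \leq C\|f-f_n\|_{L^2}^\alpha+C\|\psi_\sigma-\Id_M\|_{L^2}.
\]
Letting $n\to\infty$ gives the bound $C\eta^\alpha+C(\|f-\Id_M\|_{L^2}+\eta)$. Now
let $\eta\to0$.
\end{proof}

\end{document}
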